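\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\title{Localisation in double $L$-theory:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orson's localisation sequence
$0\to L^n(A)\to D\Gamma^n(A\to S^{-1}A)\to DL^n(A,S)$ rests on the theorem
that a symmetric complex with hyperbolic boundary is
$\partial$-double-cobordant to a Poincar\'e complex. We give a short proof of
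this theorem in its full generality. The two cobordisms are a graph and its
orthogonal complement, and are written down as matrices. No triads, trinities,
glueing or surgery are needed.

The exact sequence follows whenever $\partial$-double-cobordism is transitive,
as the original statement presupposes. We show that transitivity can fail. If
the groups are defined by the generated equivalence relations, the sequence is
always exact in the middle, but the first map need not be injective. The
counterexample is the chain complex of a torus.
\end{abstract}

\section{Introduction}

The failure of a chain complex to satisfy Poincar\'e duality is measured by its
boundary. If duality holds after localising a ring $A$ to $S^{-1}A$, the complex
is called \emph{$S$-Poincar\'e} and its boundary is torsion. The localisation
exact sequence of $L$-theory \cite{Ran81} says that duality can be restored over
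$A$, up to cobordism over $S^{-1}A$, exactly when this boundary is nullcobordant.

Orson \cite{Ors15} refined this picture by asking for two complementary
nullcobordisms of the boundary. The matching relation on $S$-Poincar\'e complexes
is \emph{$\partial$-double-cobordism}, which we write $P\sim P'$. His main result
\cite[Theorems 1.0.1 and 5.2.4]{Ors15} states that
\begin{equation}\label{eq:seq}
0\to L^n(A,\eps)\xrightarrow{Di}D\Gamma^n(A\to S^{-1}A,\eps)
\xrightarrow{D\partial}DL^n(A,S,\eps)
\end{equation}
is exact. Here $D\Gamma^n$ is the set of $\partial$-double-cobordism classes, and
$DL^n$ is the set of double-cobordism classes of torsion complexes. Written out in
terms of complexes, exactness at the two places is the following statement. Our
first aim is to prove it simply.

\begin{theorem}[Localisation theorem]\label{thm:main}
Let $(A,S)$ be a localisation of a commutative ring with involution which has an
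element $s$ with $s+\bar s=1$. For $n$-dimensional $\eps$-symmetric complexes over
$A$, with any $n\geq0$:
\begin{enumerate}
\item[(i)] A Poincar\'e complex $M$ is nullcobordant if and only if $M\sim0$.
\item[(ii)] An $S$-Poincar\'e complex $P$ has double-nullcobordant boundary if and
only if $P\sim M$ for some Poincar\'e complex $M$.
\end{enumerate}
\end{theorem}

To speak of `classes' as above, one needs the relations to be transitive. This is
asserted in \cite[\S5.1]{Ors15}, but the argument contains an error. We therefore
define the two groups by the equivalence relations that these relations
\emph{generate}. This agrees with Orson's definition whenever his makes sense.

\begin{theorem}[Localisation exact sequence]\label{thm:groups}
Under the hypotheses of Theorem \ref{thm:main}, the sequence \eqref{eq:seq} is
exact at $D\Gamma^n(A\to S^{-1}A,\eps)$. It is also exact at $L^n(A,\eps)$ if
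$\sim$ is transitive, or if $L^n(A,\eps)\to L^n(S^{-1}A,\eps)$ is injective.
\end{theorem}

Thus we obtain the whole of Orson's theorem in every case where his groups exist
as he defines them. We do not prove that $Di$ is injective for every $(A,S)$,
because that is false.

\begin{theorem}\label{thm:torus}
Let $A=\Q[\Z^2]$, $S=A\setminus\{0\}$, $n=2$ and $\eps=1$. There are an
$S$-Poincar\'e complex $P$ and a Poincar\'e complex $M$ with
\[M\sim P\sim0\qquad\text{and}\qquad[M]\neq0\in L^2(A).\]
So $\sim$ is not transitive, and $Di$ fails to be injective for any definition of
$D\Gamma^2$ in which $\partial$-double-cobordant complexes are identified.
\end{theorem}

\subsection{A motivating example}

Let $K$ be an integral lattice in a non-singular rational form, with dual lattice
$K^\#$. A lagrangian of the linking form on $K^\#/K$ gives a unimodular lattice
$M$ with $K\subset M\subset K^\#$. The graph $L$ of the inclusion is isotropic in
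$K\oplus-M$, and is one cobordism from $K$ to $M$. The problem is to find a second.

The orthogonal complement of $L$ is the kernel of $K\oplus M\to L^*$, which is
just $L$ again. But for chain complexes the kernel is replaced by the homotopy
fibre, and this also remembers the cokernel $K^\#/M$. We will see that when the
linking form is hyperbolic, this larger orthogonal complement is still isotropic.
It is the second cobordism.

\subsection{Earlier work}

The only earlier proof we know is in \cite[\S5.2]{Ors15}; the sequels
\cite{Ors17,OrsDW} develop other parts of the theory. For (ii), Orson thickens $P$
and caps it off in two ways. He compares the results using the algebraic trinities
of Borodzik, N\'emethi and Ranicki \cite{BNR}, folds two cylinders using a Thom
construction for triads, glues, and identifies the relative boundaries by algebraic
surgery. We cap off only once, and replace the remaining steps by two matrices and
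Lemma \ref{lem:perp}.

The definitions, the easy argument for (i), and the choice of $M$ and of the first
cobordism are Orson's, up to chain equivalence. The construction of $M$ goes back
to the classical localisation sequence \cite{Ran81}. Symmetrising with $s$, and
using it to improve a splitting to a hyperbolic one, are standard devices
\cite[2.2, 3.3]{Ran80}. Our use of self-dual maps and their cones follows the
spirit of Balmer \cite{Bal}. The counterexample exploits the known failure of
cut-and-paste invariance for symmetric signatures, cf.\ \cite{LLK}.

\subsection{Organisation}

Sections \ref{sec:conv} and \ref{sec:double} fix conventions and recall the
definitions. Theorem \ref{thm:main} is proved in Section \ref{sec:loc}, and Theorem
\ref{thm:groups} is deduced from it. Section \ref{sec:torus} gives the
counterexample. No result of \cite{Ors15} is assumed.

\section{Some algebraic conventions}\label{sec:conv}

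Throughout, $A$ is a commutative ring with involution, not necessarily Noetherian,
and $S$ is an involution-invariant multiplicative set of non-zero-divisors. We fix
$n\geq0$ and $s,\eps\in A$ with $s+\bar s=1$ and $\eps\bar\eps=1$.

A \emph{complex} is a bounded chain complex of finitely generated projective
$A$-modules. It \emph{lies in $[i,j]$} if it is chain equivalent to one
concentrated in those degrees; equivalently, $H_r=0$ for $r<i$ and $H^r=0$ for
$r>j$. For a graded map $f$ of degree $|f|$, put $\delta f=df-(-1)^{|f|}fd$. Then
$f$ is a chain map if $\delta f=0$, and $f\simeq0$ if $f=\delta h$ for some $h$.
Chain maps have degree $0$ unless we say otherwise.

\subsection*{Duals}

Write $X^\vee=X^{n-*}$. With the Koszul sign convention,
\[(gf)^\vee=(-1)^{|f||g|}f^\vee g^\vee,\qquad\delta(f^\vee)=(\delta f)^\vee,
\qquad(af)^\vee=\bar af^\vee\quad(a\in A).\]
Identify $X^{\vee\vee}$ with $X$ so that the involution $\vee$ on
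$\Hom_A(X^\vee,X)$ corresponds to the transposition $T_\eps$ on $X\otimes_AX$.

If $\omega^\vee=\pm\omega$ then $\omega=s\omega\pm(s\omega)^\vee$. So $\Z/2$ has no
higher cohomology with coefficients in $(X\otimes_AX)_r$, and the natural inclusion
of the $T_\eps$-invariants in Ranicki's complex $W^\%X$ is a quasi-isomorphism. We
may therefore take all structures on complexes and pairs to be strictly symmetric.
Likewise, a nullhomotopy $h$ of $\omega$ can be \emph{symmetrised}: the map
$sh\pm\bar sh^\vee$ is a nullhomotopy with the same symmetry as $\omega$.

\subsection*{Cones, fibres and triples}

The cone and fibre of a chain map $f:X\to Y$ are
\begin{align*}
C(f)_r&=Y_r\oplus X_{r-1},&d(y,x)&=(dy+fx,\,-dx),\\
F(f)_r&=X_r\oplus Y_{r+1},&d(x,y)&=(dx,\,fx-dy).
\end{align*}
Given also a chain map $g:Y\to Z$ and a map $h$ with $\delta h=gf$, the
\emph{triple}
\[[X\xrightarrow{f}Y\xrightarrow{g}Z;\,h]\]
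is the cone of $(g\ \ h):C(f)\to Z$. Its differential is
$d(z,y,x)=(dz+gy+hx,\,-dy-fx,\,dx)$. We omit $h$ when it is zero. Chain maps on
$X,Y,Z$ which commute strictly with $f,g,h$ induce a map of triples, and we list
them in that order. The dual of a triple is isomorphic, up to a shift, to
$[Z^\vee\xrightarrow{g^\vee}Y^\vee\xrightarrow{f^\vee}X^\vee;\,h^\vee]$.

\section{Double $L$-theory}\label{sec:double}

We recall the definitions of \cite[\S5.1]{Ors15} in this notation, with the
dimension conventions of connective $L$-theory \cite{Ran80}.

\subsection{Complexes and pairs}

A \emph{symmetric complex} is a complex $X$ in $[0,n]$ with a chain map
$\xi=\xi^\vee:X^\vee\to X$. We write $-X$ for $(X,-\xi)$. A \emph{pair} on $X$ is a
chain map $f:X\to Q$, with $Q$ in $[0,n+1]$, together with a degree $1$ map
$\chi=\chi^\vee:Q^\vee\to Q$ such that $\delta\chi=f\xi f^\vee$. Put
\[\Delta X=C(\xi)=[0\to X^\vee\xrightarrow{\xi}X],\qquad
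\Delta(Q,X)=[Q^\vee\xrightarrow{f^\vee}X^\vee\xrightarrow{f\xi}Q;\,\chi],\]
and $\Delta f=(0,1,f):\Delta X\to\Delta(Q,X)$. These are the suspensions of Orson's
$\partial X$, $\partial(Q,X)$ and $\partial f$. The complex is \emph{Poincar\'e} if
$\Delta X$ is acyclic, and \emph{$S$-Poincar\'e} if $\Delta X$ is $S$-acyclic, that
is, acyclic over $S^{-1}A$. The same terms apply to the pair, using $\Delta(Q,X)$.
A Poincar\'e pair is a \emph{nullcobordism} of $X$.

\begin{definition}
Two pairs $(f_\pm:X\to Q_\pm,\chi_\pm)$ on an $S$-Poincar\'e complex $X$ are
\emph{$\partial$-complementary} if
\[(\Delta f_+,\Delta f_-):\Delta X\to\Delta(Q_+,X)\oplus\Delta(Q_-,X)\]
is a chain equivalence. We write $P\sim P'$ if $P\oplus-P'$ has two such pairs.
\end{definition}

Such pairs are automatically $S$-Poincar\'e. This is one of Orson's equivalent
formulations of the definition; another is that $Q_+\cup_XQ_-$ is Poincar\'e. The
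relation $\sim$ is symmetric and respects direct sums. It is also invariant under
\emph{homotopy equivalences}, that is, chain equivalences $h:X'\to X$ with
$h\xi'h^\vee-\xi=\delta\kappa$ for some $\kappa=\kappa^\vee$. Indeed, passing from
$(f,\chi)$ to $(fh,\chi+f\kappa f^\vee)$ changes $\Delta f$ only by chain
equivalences.

\begin{example}\label{ex:split}
Call an $S$-Poincar\'e complex \emph{split} if it has the form
\[X=Q_+\oplus Q_-,\qquad\xi=\begin{pmatrix}0&c\\c^\vee&0\end{pmatrix}.\]
The projections $f_\pm$ are pairs with $\chi_\pm=0$. We have
$\Delta X=C(c)\oplus C(c^\vee)$. After discarding the acyclic summands
$[Q_\pm^\vee\xrightarrow{1}Q_\pm^\vee\to0]$ of $\Delta(Q_\pm,X)$, the maps
$\Delta f_\pm$ become the projections to $C(c)$ and $C(c^\vee)$. Hence $X\sim0$.
\end{example}

\subsection{Torsion complexes and boundaries}

A \emph{torsion complex} is an $S$-acyclic complex $C$ in $[0,n+1]$ with a degree
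$1$ chain equivalence $\lambda=-\lambda^\vee:C^\vee\to C$. These are the
$(n+1)$-dimensional $(-\eps)$-symmetric Poincar\'e complexes from which
$DL^n(A,S,\eps)$ is built. A nullcobordism of $C$ is a chain map $g:C\to N$ to an
$S$-acyclic complex in $[0,n+2]$, together with $\nu=-\nu^\vee$ such that
$\delta\nu=g\lambda g^\vee$ and the duality map
$(g\lambda\ \ {-\nu}):C(g^\vee)\to N$ is an equivalence. We call $C$
\emph{double-nullcobordant}, or \emph{hyperbolic}, if it has two nullcobordisms for
which $(g_+,g_-):C\to N_+\oplus N_-$ is an equivalence.

\begin{lemma}\label{lem:hyp}
A torsion complex $C$ is hyperbolic if and only if there is an equivalence
$(g_+,g_-):C\to N_+\oplus N_-$ with $g_\pm\lambda g_\pm^\vee\simeq0$. In this case
the maps $g_\mp\lambda g_\pm^\vee$ are equivalences.
\end{lemma}

\begin{proof}
The condition is clearly necessary. If it holds, the matrix
$(g_i\lambda g_j^\vee)$ is an equivalence with nullhomotopic diagonal, so its other
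two entries are equivalences. Choose symmetrised nullhomotopies $\nu_\pm$ of the
diagonal entries. The duality map of $(g_\pm,\nu_\pm)$ is an equivalence, since its
composite with the equivalence $N_\mp^\vee\to C^\vee\to C(g_\pm^\vee)$ is
$g_\pm\lambda g_\mp^\vee$. As homotopy summands of $C$, the $N_\pm$ are $S$-acyclic
and lie in $[0,n+1]$.
\end{proof}

Let $X$ be $S$-Poincar\'e. The inclusions $e:X\to\Delta X$ and
$\sigma:X^\vee\to\Delta X$ have degrees $0$ and $1$, with $\delta e=0$ and
$\delta\sigma=e\xi$. The \emph{boundary} of $X$ is the torsion complex
\[(\Delta X,\lambda),\qquad\lambda=\sigma e^\vee-e\sigma^\vee.\]
This is the skew-suspension of Ranicki's boundary \cite[\S3]{Ran80} for a strictly
symmetric structure. The overall sign of $\lambda$ will not matter.

\begin{lemma}\label{lem:boundary}
If $X$ has $\partial$-complementary pairs $f_\pm$, then $\Delta X$ is hyperbolic,
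with $g_\pm=\Delta f_\pm$.
\end{lemma}

\begin{proof}
For any pair $(f,\chi)$, let $\iota_0,\iota_1,\iota_2$ be the inclusions of
$Q,X^\vee,Q^\vee$ in $\Delta(Q,X)$. Then
$\delta\iota_2=\iota_0\chi-\iota_1f^\vee$, and so
\[(\Delta f)\lambda(\Delta f)^\vee=\iota_1f^\vee\iota_0^\vee-\iota_0f\iota_1^\vee
=\delta(\iota_0\iota_2^\vee-\iota_2\iota_0^\vee).\]
Now apply Lemma \ref{lem:hyp}.
\end{proof}

\section{The localisation exact sequence}\label{sec:loc}

\subsection{A technical lemma}

Think of a pair $f:X\to Q$ as an isotropic subobject $Q^\vee$ of $X^\vee$. The
hypothesis of the next lemma says that $Q_-^\vee$ contains $Q_+^\vee$ and is its
orthogonal complement.

\begin{lemma}[Orthogonal complements]\label{lem:perp}
Let $(f_\pm:X\to Q_\pm,\chi_\pm)$ be pairs on an $S$-Poincar\'e complex, and let
$\rho:Q_-\to Q_+$ be a chain map with $f_+=\rho f_-$ and
$\chi_+=\rho\chi_-\rho^\vee$. If
\[\Theta=[Q_+^\vee\xrightarrow{\xi f_+^\vee}X\xrightarrow{f_-}Q_-;\,
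\chi_-\rho^\vee]\]
is acyclic, then the pairs are $\partial$-complementary.
\end{lemma}

\begin{proof}
Put
\[U=[Q_+^\vee\xrightarrow{f_+^\vee}X^\vee\xrightarrow{f_-\xi}Q_-;\,\chi_-\rho^\vee],
\qquad
\Theta'=[Q_-^\vee\xrightarrow{f_-^\vee}X^\vee\xrightarrow{f_+\xi}Q_+;\,\rho\chi_-].\]
The triple $\Theta'$ is dual to $\Theta$, so it is acyclic. So is
$C(1_X)=[0\to X\xrightarrow{1}X]$. Consider the commuting squares of triples
\[\xymatrix@C=3.5pc{
\Delta X\ar[r]^-{(0,1,f_-)}\ar[d]_-{(1,\xi,1)}&U\ar[d]^-{(1,\xi,1)}\\
C(1_X)\ar[r]^-{(0,1,f_-)}&\Theta}
\qquad\qquad
\xymatrix@C=3.5pc{
U\ar[r]^-{(1,1,\rho)}\ar[d]_-{(\rho^\vee,1,1)}&
\Delta(Q_+,X)\ar[d]^-{(\rho^\vee,1,1)}\\
\Delta(Q_-,X)\ar[r]^-{(1,1,\rho)}&\Theta'}\]
In each of the three positions of each square, two opposite sides are identity
maps. Hence the Mayer--Vietoris sequences
\[0\to\Delta X\to U\oplus C(1_X)\to\Theta\to0,\qquad
0\to U\to\Delta(Q_+,X)\oplus\Delta(Q_-,X)\to\Theta'\to0\]
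are exact. So both maps in $\Delta X\to U\to\Delta(Q_+,X)\oplus\Delta(Q_-,X)$ are
equivalences. Their composite is $(\Delta f_+,\Delta f_-)$.
\end{proof}

\subsection{The localisation theorem}

\begin{proposition}\label{prop:key}
Let $(P,\theta)$ be an $S$-Poincar\'e complex whose boundary is hyperbolic, with
nullcobordisms $(g_\pm:\Delta P\to N_\pm,\nu_\pm)$. Then the fibre $M$ of
$g_+e:P\to N_+$ has a Poincar\'e structure for which $P\sim M$.
\end{proposition}

\begin{proof}
Put $a_\pm=g_\pm e$ and $\alpha_\pm=g_\pm\sigma$, so that
\begin{equation}\label{eq:comp}
\delta\alpha_\pm=a_\pm\theta,\qquad
g_i\lambda g_j^\vee=\alpha_ia_j^\vee-a_i\alpha_j^\vee\qquad(i,j\in\{+,-\}).
\end{equation}

\medskip\noindent\underline{The Poincar\'e complex:}
The fibre $M=F(a_+)$ has projections $p:M\to P$ and $\pi:M\to N_+$ of degrees $0$
and $1$, with $\delta p=0$ and $\delta\pi=a_+p$. Define $\mu:M^\vee\to M$ by its
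four components
\[p\mu p^\vee=\theta,\qquad\pi\mu p^\vee=\alpha_+,\qquad
p\mu\pi^\vee=\alpha_+^\vee,\qquad\pi\mu\pi^\vee=-\nu_+.\]
Then $\mu^\vee=\mu$. The equations \eqref{eq:comp} and
$\delta\nu_+=g_+\lambda g_+^\vee$ give $\delta\mu=0$.

The cone $C(\mu p^\vee)$ and the fibre $F(g_+)$ are the same complex, with the
summands listed in a different order. Since $(g_+,g_-)$ is an equivalence, so is
the composite $F(g_+)\to\Delta P\to N_-$. In other words,
\begin{equation}\label{eq:k}
k=(a_-p\ \ \alpha_-):C(\mu p^\vee)\to N_-\quad\text{is an equivalence.}
\end{equation}
Now consider the chain maps, the first of degree $1$,
\[N_+^\vee\xrightarrow{(\pi^\vee,\,-a_+^\vee)}C(p^\vee)
\xrightarrow{\mu\oplus1}C(\mu p^\vee)\xrightarrow{\ k\ }N_-.\]
The first is an equivalence, because $p^\vee$ is injective and $\pi^\vee$ maps
$N_+^\vee$ isomorphically onto its cokernel. The composite is
$a_-\alpha_+^\vee-\alpha_-a_+^\vee=-g_-\lambda g_+^\vee$, an equivalence by Lemma
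\ref{lem:hyp}. So the middle map is an equivalence, and hence so is $\mu$. By
construction $M$ lies in $[-1,n]$. As $M\simeq M^\vee$, it lies in $[0,n]$.

\medskip\noindent\underline{The two cobordisms:}
Let $X=P\oplus M$ and $\xi=\theta\oplus-\mu$. Define
\begin{align*}
Q_+&=P,&f_+&=\begin{pmatrix}1&p\end{pmatrix},&\chi_+&=0,\\
Q_-&=P\oplus N_-,&f_-&=\begin{pmatrix}1&p\\a_-&0\end{pmatrix},&
\chi_-&=\begin{pmatrix}0&\alpha_-^\vee\\
\alpha_-&s\alpha_-a_-^\vee+\bar sa_-\alpha_-^\vee\end{pmatrix}.
\end{align*}
These are pairs: $Q_\pm$ lie in $[0,n+1]$, $\chi_-^\vee=\chi_-$,
$f_+\xi f_+^\vee=0$, and
\[f_-\xi f_-^\vee=\begin{pmatrix}0&\theta a_-^\vee\\
a_-\theta&a_-\theta a_-^\vee\end{pmatrix}=\delta\chi_-.\]
Apply Lemma \ref{lem:perp} with $\rho:P\oplus N_-\to P$ the projection. The map
$(0,f_+,\rho)$ sends $\Theta$ onto the acyclic triple $[0\to P\xrightarrow{1}P]$.
If we identify $M$ with $\ker f_+$ by $m\mapsto(pm,-m)$, its kernel is
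\[[P^\vee\xrightarrow{\mu p^\vee}M\xrightarrow{a_-p}N_-;\,\alpha_-]=C(k),\]
which is acyclic by \eqref{eq:k}. So $\Theta$ is acyclic, and $P\sim M$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
If $M$ is Poincar\'e then $\Delta M$ is acyclic. So two pairs on $M$ are
$\partial$-complementary exactly when both are nullcobordisms. Since the same
nullcobordism may be used twice, this proves (i).

If $P\sim M$, then $\Delta P\simeq\Delta(P\oplus-M)$ is hyperbolic by Lemma
\ref{lem:boundary}. The converse is Proposition \ref{prop:key}. This proves (ii).
\end{proof}

\begin{remark}
The case $n=0$ needs no separate treatment, and $P$ need not be connected. Omitting
the degree ranges gives the same theorem in the stable theory.
\end{remark}

\subsection{From complexes to groups}

In the monoid of homotopy equivalence classes of $S$-Poincar\'e complexes, call $Y$
\emph{null} if $Y\sim0$. In the monoid of torsion complexes, call the hyperbolic
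ones null. In both cases $X\oplus-X$ is null, by Example \ref{ex:split} or Lemma
\ref{lem:hyp}, because Orson's automorphism
$\left(\begin{smallmatrix}1&1\\\bar s&-s\end{smallmatrix}\right)$ carries
$\xi\oplus-\xi$ to $\left(\begin{smallmatrix}0&\xi\\\xi&0\end{smallmatrix}\right)$.
So we obtain groups $D\Gamma^n(A\to S^{-1}A,\eps)$ and $DL^n(A,S,\eps)$ by setting
\[[X]=[X']\iff X\oplus Y\simeq X'\oplus Y'\text{ for some null }Y,Y'.\]
This is the equivalence relation generated by $\sim$. Indeed, the right-hand side
gives $X\sim X\oplus Y\sim X'$; and if $X\sim X'$, we may take $Y=X'\oplus-X'$ and
$Y'=X\oplus-X'$. The same holds for torsion complexes. The homomorphisms
$Di[M]=[M]$ and $D\partial[P]=[\Delta P]$ are well defined by Theorem
\ref{thm:main}(i) and Lemma \ref{lem:boundary}.

\begin{proof}[Proof (of Theorem \ref{thm:groups})]
We treat the two terms in turn.

\medskip\noindent\underline{$D\Gamma^n(A\to S^{-1}A,\eps)$:}
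A Poincar\'e complex has acyclic boundary, so $D\partial\circ Di=0$. Conversely,
let $D\partial[P]=0$. Then $\Delta P\oplus H$ is hyperbolic for some hyperbolic
$H\simeq N_+\oplus N_-$. By Lemma \ref{lem:hyp}, the structure on $H$ can be made
antidiagonal, and it identifies $N_-$ with the suspension of $N_+^\vee$. So $H$ is
determined up to homotopy equivalence by the chain homotopy type of $N_+$.

Take $N_+$ concentrated in $[0,n+1]$. Splitting off its top module writes it as the
cone of a chain map $c:E\to G$ between complexes in $[0,n]$. As $N_+$ is
$S$-acyclic, $c$ defines a split $S$-Poincar\'e complex $Y=G\oplus E^\vee$. By
Example \ref{ex:split} and Lemma \ref{lem:boundary}, $Y$ is null and $\Delta Y$ is
hyperbolic with first summand $C(c)=N_+$. Thus $\Delta Y\simeq H$. Proposition
\ref{prop:key} now gives $P\oplus Y\sim M$ with $M$ Poincar\'e, so $[P]=Di[M]$.

\medskip\noindent\underline{$L^n(A,\eps)$:}
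By the description above, $Di[M]=0$ if and only if $M\sim Y\sim0$ for some $Y$. If
$\sim$ is transitive, this gives $M\sim0$, so $M$ is nullcobordant by Theorem
\ref{thm:main}(i). Finally, $\partial$-double-cobordant complexes are cobordant
over $S^{-1}A$. So $L^n(A,\eps)\to L^n(S^{-1}A,\eps)$ factors through $Di$, and if
it is injective then so is $Di$.
\end{proof}

\begin{remark}
The last condition holds when $n=0$ and $A$ is a Dedekind domain, since a
lagrangian over the fraction field meets a unimodular lattice in a lagrangian. This
is the case needed for the double Witt group sequence of \cite[\S2.4]{Ors15}.
\end{remark}

\section{Is $\partial$-double-cobordism transitive?}\label{sec:torus}

The argument for transitivity in \cite[Propositions 5.1.4 and 5.1.16]{Ors15} glues
the two `$+$' cobordisms together, and likewise the two `$-$' cobordisms. This does
not preserve complementarity. If $\frac12\in A$, the graphs
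$(1\ \ {\pm1}):C\oplus C\to C$ are complementary cobordisms from $C$ to itself. But
each of them, glued to itself, gives the graph of $(\pm1)^2=1$. In the notation of
that proof, the map $g$ sends the two copies of $C'$ to $D_+\oplus D_-$ and
$D'_+\oplus D'_-$, whereas the glueing sends them to $D_+\oplus D'_+$ and
$D_-\oplus D'_-$.

To see that the statement itself fails, we use the splitting theorem for Laurent
extensions.

\begin{theorem}[\cite{Ran73,Ran86,MR}]\label{thm:laurent}
Let $R$ be a ring with involution containing $\frac12$, and let $\bar z=z^{-1}$.
For $m\geq0$, product with the symmetric Poincar\'e complex of the circle is a
split injection from the projective $L$-group $L^m(R)$ to the free $L$-group
$L_h^{m+1}(R[z,z^{-1}])$.
\end{theorem}

Finitely generated projective $\Q[\Z^j]$-modules are stably free \cite{BHS}, so the
free and projective $L$-groups of these rings agree. Applying Theorem
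\ref{thm:laurent} twice to $\langle1\rangle\in L^0(\Q)$ shows that the symmetric
Poincar\'e complex of the torus is non-zero in $L^2(\Q[\Z^2])$.

\begin{proof}[Proof (of Theorem \ref{thm:torus})]
Write $A=\Q[u^{\pm1},v^{\pm1}]$, with $\bar u=u^{-1}$, $\bar v=v^{-1}$ and
$s=\frac12$. Let
\[P=(A\xrightarrow{1-u}A)\quad\text{in degrees $2$ and $1$},\qquad\theta=0.\]
As $P$ is $S$-acyclic, it is $S$-Poincar\'e. It is split, with $Q_+=P$ and $Q_-=0$,
so $P\sim0$.

The chain complex $P$ is the suspension of that of a circle. Skew-suspending the
duality of the circle gives a degree $1$ chain equivalence
$\psi=-\psi^\vee:P^\vee\to P$. Define chain maps $g_\pm:\Delta P\to P$ by
\[g_\pm e=1\mp v,\qquad g_\pm\sigma=(1\pm v)\psi.\]
Then $(g_+,g_-)$ is the equivalence $1\oplus\psi$ followed by a matrix whose
determinant $(1-v)^2-(1+v)^2=-4v$ is a unit. Moreover
\[g_\pm\lambda g_\pm^\vee
=\big((1\pm v)(1\mp\bar v)+(1\mp v)(1\pm\bar v)\big)\psi=0.\]
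By Lemma \ref{lem:hyp} and Proposition \ref{prop:key}, $P\sim M$ for some
Poincar\'e structure $\mu$ on $M=F(1-v:P\to P)$.

This $M$ is the Koszul resolution of $\Q=A/(1-u,1-v)$, which is the rational
cellular chain complex of the universal cover of the torus. Let $\phi$ be the
structure coming from the torus. Since $M^\vee\simeq M$, the homotopy classes of
chain maps $M^\vee\to M$ form a copy of $\Hom_A(\Q,\Q)=\Q$. So $\mu\simeq q\phi$
for some $q\in\Q^\times$, and the homotopy can be symmetrised. A nullcobordism of
$(M,\mu)$ would then give one of $(M,\phi)$, on multiplying its structure by
$q^{-1}$. Hence $[M]\neq0\in L^2(A)$, and $M\not\sim0$ by Theorem
\ref{thm:main}(i).
\end{proof}

\begin{remark}
The counterexample does not depend on our proof. Orson's own construction
\cite[proof of Proposition 5.2.3]{Ors15} gives
$P\sim P^{2-*}\cup_{\partial P}D_+$ for every double-nullcobordism $D_\pm$ of
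$\partial P$. Geometrically, $P$ is an annulus modulo its boundary. Closing up the
annulus with monodromy $v$ gives the torus, while closing it up with monodromy $-1$
gives an acyclic complex.
\end{remark}

\end{document}
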